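# Constraint Satisfaction with Counting Quantifiers over Tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study constraint satisfaction problems (CSPs) in which a counting quantifier $\exists^{\geq j}$ may bind a tuple of at most $k$ variables. For $k=1$ these are the problems of Madelaine, Martin and Stacho. For every $k\geq2$ we classify the two basic problems over **all** finite templates.

First, with the quantifiers $\exists$ and $\exists^{\geq2}$, every problem is in P, NP-complete or Pspace-complete. This trichotomy contains the CSP dichotomy, and its analogue for $\exists$ and $\forall$ is false unless NP = co-NP.

Next, with all counting quantifiers, every problem is in P or Pspace-complete. The border is given by edge polymorphisms. For $k\geq3$ it can be read off the automorphisms of the cube of the template.

Finally, our algorithm for edge polymorphisms also works for $k=1$, where it extends the known algorithm for majority polymorphisms.

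## 1 Introduction

The *constraint satisfaction problem* CSP$(\mathcal B)$ asks whether an existentially quantified conjunction of atoms holds in a fixed finite structure $\mathcal B$, the *template*. Bulatov [4] and Zhuk [15] proved that it is always in P or NP-complete. Allowing $\forall$ gives the *quantified* problem QCSP$(\mathcal B)$, for which a trichotomy between P, NP-complete and Pspace-complete was long expected. Zhuk and Martin [17] then found templates of other complexities, including co-NP-complete ones. Zhuk [16] showed that every QCSP is Pspace-complete or lies in $\Pi_2^{\rm P}$.

Madelaine, Martin and Stacho [12] introduced the problems $X$-CSP$(\mathcal B)$, whose inputs use the *counting quantifiers* $\exists^{\geq j}$ for $j\in X$. Two choices stand out: the smallest extension of the CSP, $X=\{1,2\}$, and the problem with all counting quantifiers, proposed by Krokhin. The classifications in [11,12,14] concern graphs. In particular, Martin and Stacho [14] completed the case of cliques and separated P from NP-hard for $\{1,2\}$-CSP on undirected graphs. Bulatov and Hedayaty [6] developed an algebraic approach, which Madelaine and Martin [11] used to prove tractability for templates with an expanding majority polymorphism.

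In this paper a quantifier may count tuples. The formula $\exists^{\geq j}\bar x\,\phi$ says that at least $j$ values of the tuple $\bar x$ satisfy $\phi$. We write $X$-CSP$_k(\mathcal B)$ for the problem in which quantified tuples have length at most $k$, the *width*, with $1\leq k\leq\infty$. Width is immaterial for $\exists$ and $\forall$, since a block of either can be taken one variable at a time. For other counting quantifiers it matters, and from width two onwards we obtain complete classifications.

In Section 2 we associate with $\mathcal B$ an induced substructure, a *$k$-core*, all of whose elements may be used as constants. For sets $\emptyset\neq U\subsetneq Q$, put
$$\mathrm{Or}(U,Q)=Q^3\setminus(Q\setminus U)^3 .$$
In Section 3 we prove our main result.

**Theorem 1.** *For every finite template $\mathcal B$ and $2\leq k\leq\infty$, the problem $\{1,2\}$-CSP$_k(\mathcal B)$ is in P, NP-complete or Pspace-complete. Namely, let $\mathscr D$ be the set of relations definable in this logic, with constants, on a $k$-core of $\mathcal B$.*

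1. *The problem is Pspace-complete if $\mathscr D$ contains the ternary not-all-equal relation on some two-element set.*
2. *Otherwise, it is NP-complete if some finite subset of $\mathscr D$ has an NP-complete CSP, or if $\mathscr D$ contains a relation $\mathrm{Or}(\{c\},Q)$.*
3. *It is in P in all other cases.*

Giving each element of a template a twin makes $\exists^{\geq2}$ equivalent to $\exists$. So the theorem contains the CSP dichotomy, which we use as a black box.

In Section 4 we allow all thresholds, writing $\mathbb N=\{1,2,\ldots\}$.

**Theorem 2.** *Let $\mathcal B$ be a finite template.*

1. *For $2\leq k<\infty$, the problem $\mathbb N$-CSP$_k(\mathcal B)$ is in P if one edge operation preserves all relations definable in this logic with constants. Otherwise it is Pspace-complete.*
2. *For $3\leq k\leq\infty$, it is in P if, for all $a\neq b$, some automorphism of $\mathcal B^3$ fixes every $(c,c,c)$ and sends $(a,a,b)$ to $(a,b,b)$. Otherwise it is Pspace-complete.*

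We do not classify width one. In particular, the trichotomy question for $\{1,2\}$-CSP on graphs that remains after [14] is not settled here. Section 5 gives examples, and shows that Theorem 1 does not extend to arbitrary finite sets of thresholds. Section 6 lists open problems.

Several ideas have antecedents. Counting over groups of variables occurs in the max-implementations of [6]. Our soft and dense sets are relational counterparts of absorbing subuniverses [1] and cube term blockers [13]. The certificate in Section 3.3 is in the spirit of Chen's collapsibility [7]. Deriving an automorphism test from Lovász's theorem follows Dyer and Richerby [8].

## 2 Preliminaries

Templates have finite relational signatures. Equality is available only if it belongs to the signature. The logic $X$-pp$_k$ is built from atoms and "true" by conjunction and the quantifiers $\exists^{\geq j}\bar x$, where $j\in X$ and $\bar x$ consists of at most $k$ distinct variables. Thresholds are written in binary. The problem $X$-CSP$_k(\mathcal B)$ asks whether a prenex sentence of this logic holds in $\mathcal B$. It is in Pspace by recursive counting. We write $\mathcal B^c$ when elements of the domain $B$ may replace variables as constants.

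If $\bar x$ is not free in $\psi$, then $(\exists^{\geq j}\bar x\,\phi)\wedge\psi$ is equivalent to $\exists^{\geq j}\bar x\,(\phi\wedge\psi)$. Hence formulas are easily put in prenex form, and a reduction may use finitely many definable relations as atoms.

We identify relations with their defining formulas. The *fibre* of $P(p,x)$ over a tuple $p$ is $P_p=\{x:(p,x)\in P\}$.

### 2.1 Game characterisation

We use the game of [12]. The tuple bound by a quantifier is a *block*. At $\exists^{\geq j}\bar x$, Prover offers $j$ values for the block and Adversary selects one of them. Prover wins if the final assignment satisfies the quantifier-free part. She has a winning strategy exactly when the sentence is true.

### 2.2 Naming constants

**Lemma 3.** *Let $1\leq k\leq\infty$.*

(a) *$\mathbb N$-CSP$_k(\mathcal B)$ is polynomial-time equivalent to $\mathbb N$-CSP$_k(\mathcal B^c)$.*

(b) *There is an induced substructure $\mathcal C$ of $\mathcal B$ such that $\{1,2\}$-CSP$_k(\mathcal B)$ is polynomial-time equivalent to $\{1,2\}$-CSP$_k(\mathcal C^c)$.*

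**Proof.** We grow a set $C$ of constants, starting from $\emptyset$. Say that $a\notin C$ can be *named* if there are a $C$-definable set $F\subseteq B$ and a threshold $j\in X$ with
$$\psi(a)\iff\exists^{\geq j}x\,(F(x)\wedge\psi(x))$$
for all formulas $\psi(x)$ with constants from $C$. This equivalence eliminates the constant $a$ from any input. We add such elements to $C$ for as long as possible.

(a) Every $a$ can be named: take the least $C$-definable set $F$ containing $a$, and $j=|F|$.

(b) Consider the final $C$. An element of a minimal non-empty $C$-definable set $F$ that lies outside $C$ could be named with $j=1$. So every non-empty $C$-definable set meets $C$.

Now let $F$ be minimal among the $C$-definable sets with at least two elements, and suppose $a\in F\setminus C$. If $\psi(a)$ holds, then $F\wedge\psi$ contains both $a$ and an element of $C$. Conversely, if $F\wedge\psi$ has two elements, then it equals $F$ and contains $a$. So $a$ could be named with $j=2$. Hence $F\subseteq C$.

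Thus, for $j\leq2$, a $C$-definable set with at least $j$ elements has $j$ elements in $C$. The same holds for sets of tuples: choose $j$ values in $C$ for a suitable coordinate, and extend them one coordinate at a time. By induction on formulas, a sentence with constants from $C$ has the same truth value in $\mathcal B$ and in the substructure $\mathcal C$ induced on $C$. $\Box$

Any $\mathcal C$ obtained by the procedure in (b) is called a *$k$-core* of $\mathcal B$.

## 3 The quantifier $\exists^{\geq2}$: proof of Theorem 1

Fix $k\geq2$ and a $k$-core $\mathcal C$. In this section, *definable* means $\{1,2\}$-pp$_k$ definable in $\mathcal C^c$. An input is denoted by $\Phi$, and $R$ is the set of assignments satisfying its quantifier-free part. A block bound by $\exists^{\geq2}$ is a *counting block*.

### 3.1 Soft pairs

A *pair* $(U,P)$ consists of definable relations $U\subseteq P$, and $P$ is its *domain*. The *disjunction* of pairs $(U_1,P_1),\ldots,(U_r,P_r)$ is
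$$\{(p_1,\ldots,p_r)\in P_1\times\cdots\times P_r:\ p_i\in U_i\text{ for some }i\}.$$
We write it as $U_1\vee\cdots\vee U_r$ when the domains are clear. Consider the following operations on pairs.

- **(O1)** In both members, substitute variables or constants, or conjoin the same definable relation.
- **(O2)** From $(U,P)$ and $(V,P)$, form $(U\wedge V,P)$.
- **(O3)** Apply $\exists x$ to both members, or apply $\exists^{\geq2}x$ to both, where $x$ is a single variable.

The *soft* pairs are those generated by these operations from the pairs $(P,P)$ and the *fork pairs* $(\exists^{\geq2}x\,T,\ \exists x\,T)$, with $P$ and $T$ definable. We also say that $U$ is *soft in* $P$. By (O1), if $U$ and $V$ are soft in $P$, then $U\cap V$ is soft in $V$. Likewise, each fibre $U_p$ is soft in $P_p$.

**Lemma 4.**

(a) *Fix pairs $\pi_2,\ldots,\pi_r$. The pairs whose disjunction with $\pi_2,\ldots,\pi_r$ is definable include every $(P,P)$ and are closed under (O1)–(O3).*

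(b) *The disjunction of any $r\leq k$ soft pairs is definable.*

**Proof.** (a) For $(P,P)$ the disjunction is a product of domains. For a general $(U,P)$, fix values in the domains of $\pi_2,\ldots,\pi_r$. What remains of the disjunction is $P$ if one of those disjuncts holds, and $U$ otherwise. So each operation can be applied directly to the disjunction.

(b) For fork pairs arising from $T_1,\ldots,T_r$, the disjunction is
$$\exists^{\geq2}(x_1,\ldots,x_r)\ \bigwedge_i T_i(p_i,x_i).$$
Indeed, a product of non-negative integers is at least two exactly when all are positive and one is at least two. Now apply (a) in each position in turn. $\Box$

In particular, the union of two soft subsets of $P$ is definable.

### 3.2 Hardness

**Proposition 5.** *If the not-all-equal relation on a two-element set $S$ is definable, then the problem is Pspace-complete. If some $\mathrm{Or}(\{c\},Q)$ is definable, then it is NP-hard.*

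**Proof.** The sets $S$ and $Q$ are projections of these relations, so they are definable. Restricted to $S$, the quantifier $\exists^{\geq2}x$ is $\forall x$. This gives a reduction from quantified not-all-equal 3-satisfiability, which is Pspace-complete [3].

For the second claim we reduce from 3-SAT. For each propositional variable $v$, introduce a counting block $(x_v,x_{\neg v})$ restricted to $Q^2$. For each clause, impose $\mathrm{Or}(\{c\},Q)$ on the variables of its three literals.

Given a satisfying assignment, Prover offers $(c,c)$ together with a pair in which only the true literal has value $c$. She then wins. Conversely, Adversary can always avoid $(c,c)$. If Prover wins against this strategy, the literals with value $c$ are consistent and meet every clause. $\Box$

The upper bounds split into two cases.

### 3.3 Case I: every disjunction of three soft pairs is definable

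By Lemma 4, this is the only case when $k\geq3$.

**Proposition 6.** *In Case I, if no not-all-equal relation on a two-element set is definable, then the problem is in NP.*

**Proof.** Call $S\subseteq C$ *minimal* if it is minimal among definable sets with at least two elements. A definable set containing two elements of $S$ then contains all of $S$. Call $s\in S$ *safe* if $\{s\}$ is not soft in $S$.

Every minimal set has a safe element. Otherwise two singletons $\{a\},\{b\}$ are soft in $S$. Their union is definable, and two ternary disjunctions define not-all-equal on it. The list of minimal sets and their safe elements is finite and independent of the input.

A *certificate* consists of some $u\in R$ and, for each counting block:

- a variable $y$ of the block, and a minimal set $S_y$ in which $u(y)$ is safe;
- an element of $R$ that agrees with $u$ on all earlier blocks and gives $y$ a value in $S_y\setminus\{u(y)\}$.

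If $\Phi$ is true, we build $u$ by following winning moves. At a counting block, the winning values form a definable set of at least two tuples. Its projection to some variable $y$ contains a minimal set $S_y$. We continue $u$ with a winning tuple whose $y$-value is safe in $S_y$. Any other element of $S_y$ extends to the required element of $R$.

Conversely, suppose a certificate exists. Replace each counting block by $\exists^{\geq2}y$ followed by existential quantifiers on its other variables. We obtain a sentence $\Phi'$ of width one, with prefix $\mathsf Q_1x_1\ldots\mathsf Q_nx_n$, that implies $\Phi$. Let $P_h$ be the projection of $R$ to $x_1,\ldots,x_h$. For $i\leq h$ put
$$W_i^h=\mathsf Q_{i+1}x_{i+1}\ldots\mathsf Q_hx_h\ P_h .$$
We prove the following by induction on $h$.

> For each $i\leq h$, we have $u_{\leq i}\in W_i^h$. If $\mathsf Q_i$ is $\exists^{\geq2}$, then the fibre of $W^h_i$ over $u_{<i}$ contains $S_{x_i}$.

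For $i=h$, this follows from the certificate and minimality. If $\mathsf Q_h$ is $\exists$, then $W_i^h=W_i^{h-1}$ for $i<h$, and we are done.

Otherwise $(W^h_{h-1},W^{h-1}_{h-1})$ is a fork pair. By (O3), $W_i^h$ is soft in $W_i^{h-1}$ for every $i<h$. We descend on $i$. The statement for $i+1$ gives $u_{\leq i}\in W_i^h$. Suppose $\mathsf Q_i$ is $\exists^{\geq2}$, and let $T$ be the intersection of $S_{x_i}$ with the fibre of $W^h_i$ over $u_{<i}$. By (O1) and the statement for $h-1$, the set $T$ is soft in $S_{x_i}$. It contains the safe element $u(x_i)$, so it is not a singleton. By minimality, $T=S_{x_i}$.

Taking $h=n$ and $i=0$ shows that $\Phi'$ is true. $\Box$

**Proposition 7.** *In Case I, suppose that no finite set of definable relations has an NP-complete CSP, and that no $\mathrm{Or}(\{c\},Q)$ is definable. Then the problem is in P.*

**Proof.** The second assumption says, in particular, that no singleton is soft in a unary relation with at least two elements.

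Also, any two non-empty soft subsets $U,V$ of a relation $P$ intersect. Otherwise we could represent true by $U$, false by $V$, and clauses by ternary disjunctions. This would reduce 3-SAT to the CSP of finitely many definable relations.

We claim that $\Phi$ is true exactly when $R\neq\emptyset$ and, for each counting block, two elements of $R$ agree on all earlier blocks and differ at some variable $y$ of that block. This condition can be tested by polynomially many calls to CSP$(\mathcal C^c)$, which is in P by [4,15].

The condition is clearly necessary. For sufficiency, use the variables $y$ to form $\Phi'$ as in the previous proof, and write $W_i=W_i^n$. We show by descending induction that $W_i$ is non-empty and soft in $P_i$. We start from $W_n=P_n$, and existential steps follow from (O3).

At a counting step, a non-empty fibre of $W_i$ has at least two elements whenever the corresponding fibre of $P_i$ does, because it is soft in that fibre. Thus
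$$W_{i-1}=(\exists x_i\,W_i)\wedge(\exists^{\geq2}x_i\,P_i).$$
Both conjuncts are non-empty and soft in $P_{i-1}$. Hence so is their intersection. $\Box$

### 3.4 Case II: some disjunction of three soft pairs is not definable

Here $k=2$. Fix soft pairs $Z_1,Z_2,Z_3$ whose disjunction is not definable. In formulas, each $Z_i$ is applied to its own fresh tuple $z_i$, which ranges over the domain of $Z_i$. We say that $Z_i$ *holds* if $z_i$ lies in its first member.

Call $U$ *dense in* $P$ if it is soft in $P$ and $U\vee Z_1\vee Z_2$ is definable. By Lemma 4(a), dense pairs include every $(P,P)$ and are closed under (O1)–(O3).

**Lemma 8.** *Let $U,V$ be soft in $P$, and let $x$ be a variable of $P$.*

(a) *Pairwise intersecting non-empty soft subsets of $P$ have a common element.*

(b) *If $U$ is dense in $P$ and $U,V\neq\emptyset$, then $U\cap V\neq\emptyset$.*

(c) *$\exists x\,(U\wedge V)$ is dense in $(\exists x\,U)\wedge(\exists x\,V)$.*

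(d) *$\exists^{\geq2}x\,U$ is dense in $(\exists x\,U)\wedge(\exists^{\geq2}x\,P)$.*

(e) *Let $P$ be unary with $|P|\geq2$. No singleton is dense in $P$. If $|U|,|V|\geq2$, then $|U\cap V|\neq1$.*

**Proof.** (a) If three sets $U_1,U_2,U_3$ were a counterexample, then $\exists p\,\bigwedge_i(U_i(p)\vee Z_i)$ would define $Z_1\vee Z_2\vee Z_3$. For more sets, replace two of them by their intersection and use induction.

(b) Otherwise $\exists p\,\big((U(p)\vee Z_1\vee Z_2)\wedge(V(p)\vee Z_3)\big)$ would define $Z_1\vee Z_2\vee Z_3$.

In (c) and (d), let $Q$ denote the stated domain. Softness in $Q$ follows from (O1) and (O3).

(c) The required disjunction is $Q\wedge\exists x\,\big((U\vee Z_1)\wedge(V\vee Z_2)\big)$.

(d) The fork pair of $Q\wedge(U\vee Z_1)$ shows that $(\exists^{\geq2}x\,U)\vee Z_1$ is soft in the product of $Q$ and the domain of $Z_1$. By Lemma 4(b), its disjunction with $Z_2$ is definable.

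(e) For a dense singleton $U$, consider the relation $U(x)\vee Z_1\vee Z_2$. For a violation of the second claim, consider $(U(x)\vee Z_1)\wedge(V(x)\vee Z_2)$. In either case the fibre over $(z_1,z_2)$ is always non-empty, and has at least two elements exactly when $Z_1$ or $Z_2$ holds. So $Z_1\vee Z_2$ is soft in the product of the two domains. Its disjunction with $Z_3$ is then definable, a contradiction. $\Box$

Call $p\in P$ *good* if, whenever $Q$ is soft in $P$ and contains $p$, every non-empty dense subset of $Q$ contains $p$. The next lemma lets Prover stay among good tuples.

**Lemma 9.** *Let $p$ be good in $\exists x\,P$. Let $U_1,\ldots,U_r$ be pairwise intersecting soft subsets of $P$, with $p\in\exists x\,U_i$ for every $i$. Put $L=P\cap U_1\cap\cdots\cap U_r$.*

(a) *The tuple $p$ extends to a tuple of $L$ that is good in $P$.*

(b) *If also $p\in\exists^{\geq2}x\,P$ and every $\exists^{\geq2}x\,U_i$ is non-empty, then $p$ has two such extensions.*

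**Proof.** By Lemma 8(a), $L\neq\emptyset$. Intersecting the $U_i$ one at a time, Lemma 8(c) and the goodness of $p$ give $L_p\neq\emptyset$. Under the assumptions of (b), Lemma 8(d) gives $|(U_i)_p|\geq2$ for every $i$. Lemma 8(e) then gives $|L_p|\geq2$.

For $q\in P$, let $M(q)$ be the least soft subset of $P$ containing $q$. Every non-empty soft $M$ has a least non-empty dense subset $M^-$, by (O2) and Lemma 8(b).

We note that $q\in M(q)^-$ implies that $q$ is good. Indeed, let $Q\ni q$ be soft in $P$, and let $U$ be non-empty and dense in $Q$. Then $U\cap M(q)$ is non-empty by Lemma 8(b), and dense in $M(q)$ by (O1). So it contains $M(q)^-$.

Choose $\alpha\in L_p$ so that $M=M(p,\alpha)$ is minimal under inclusion. Then $M\subseteq L$. Since $\exists x\,M^-$ is non-empty and dense in $\exists x\,M$, it contains $p$. Take $\alpha_1\in(M^-)_p$. Then $M(p,\alpha_1)\subseteq M$, with equality by minimality. So $(p,\alpha_1)$ is good, which proves (a).

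For (b), repeat the argument with $\alpha$ chosen to make $M$ minimal among the elements of $L_p\setminus\{\alpha_1\}$. The fibre $(M^-)_p$ cannot equal $\{\alpha_1\}$. If it did, it would be a dense singleton in $M_p$, which also contains $\alpha$, contrary to Lemma 8(e). Any other element of this fibre gives a second good extension. $\Box$

We now describe the game by families of sets of variables. Assume $R\neq\emptyset$. Let the blocks of $\Phi$ be $b_1,\ldots,b_n$, with existential blocks split into single variables. A *stage* is either $a$, meaning the first $a$ blocks, or $(a-1,v)$, meaning the first $a-1$ blocks together with a variable $v\in b_a$. Let $P_\sigma$ be the projection of $R$ to the stage $\sigma$. Let $J_a$ be the set of variables in counting blocks after $b_a$.

For $y$ in a counting block $b_h$, put
$$L_y=\exists^{\geq2}y\ P_{(h-1,y)}.$$
For a stage $\sigma$ within the first $h-1$ blocks, the projection $L_y^\sigma$ of $L_y$ is soft in $P_\sigma$. For $p\in P_a$, let $A(p)=\{y\in J_a:p\in L_y^a\}$.

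Two variables $y,y'$, possibly equal, are

- *compatible at $\sigma$* if $L_y^\sigma\cap L_{y'}^\sigma\neq\emptyset$;
- *separable at $v\in b_a$* if, for $\sigma=(a-1,v)$, some tuple of $L_y^\sigma$ and some tuple of $L_{y'}^\sigma$ differ at $v$ and nowhere else.

Each such fact is witnessed by four elements of $R$. It can be tested by a constant number of calls to CSP$(\mathcal C^c)$.

For a set $I$ of variables, consider the restricted game in which the two tuples that Prover offers at a counting block must differ at a variable of $I$. Let $W_a^I\subseteq P_a$ be the set of positions after $b_a$ from which she wins this game. Define
$$\mathcal F_a=\{I\subseteq J_a:\ I\subseteq A(p)\text{ for some }p\in W_a^I\}.$$
When playing to win from $p$, Prover can offer two values for $y$ only if $y\in A(p)$. Hence
$$p\in W_a^I\quad\Longrightarrow\quad I\cap A(p)\in\mathcal F_a.\tag{1}$$
In particular, $\Phi$ is true exactly when $\mathcal F_0\neq\emptyset$.

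**Lemma 10.** *If $I_1,I_2,I_3\in\mathcal F_a$, then the set $I$ of variables lying in at least two of them belongs to $\mathcal F_a$.*

**Proof.** Let $W(p,z_1,z_2,z_3)$ say that Prover wins from $p$ in the restricted game whose permitted variables are those of $I$, together with those of each $I_i$ for which $Z_i$ holds.

This relation is definable, as we see by descending through the blocks. Existential blocks are immediate. At a counting block $b$, let $V$ be the relation defined so far. For each $y\in b\cap(I_1\cup I_2\cup I_3)$, the set $\exists^{\geq2}y\,\exists(b\setminus\{y\})\,V$ is soft in $\exists b\,V$. If $y$ belongs to exactly one $I_i$, intersect this set with the condition that $Z_i$ holds; it remains soft. The next relation is the union of these one or two soft sets, which is definable.

Now consider the definable relation
$$\exists p\ \Big(W(p,z_1,z_2,z_3)\ \wedge\bigwedge_{y\in I_1\cap I_2\cap I_3}L_y^a(p)\ \wedge\ \bigwedge_{i=1}^3\ \bigwedge_{y\in I\setminus I_i}\big(L_y^a(p)\vee Z_i\big)\Big).$$
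If $Z_i$ holds, any witness $p$ for $I_i\in\mathcal F_a$ satisfies it. If no $Z_i$ holds, it says that $I\in\mathcal F_a$. So if $I\notin\mathcal F_a$, we have defined $Z_1\vee Z_2\vee Z_3$, a contradiction. $\Box$

**Lemma 11.** *Let $1\leq a\leq n$ and $I\subseteq J_{a-1}$. Then $I\in\mathcal F_{a-1}$ if and only if both of the following hold.*

- *Any two members of $I$ are compatible at $a-1$.*
- *There are subsets $I^0,I^1$ of $I$ in $\mathcal F_a$. If $b_a$ is a counting block, they can be chosen so that, for some $v\in I\cap b_a$, each member of $I^0$ is separable at $v$ from each member of $I^1$.*

*Moreover, in this case every good $p\in P_{a-1}$ with $I\subseteq A(p)$ lies in $W_{a-1}^I$.*

**Proof.** We descend on $a$. The final assertion holds trivially for $\mathcal F_n=\{\emptyset\}$, and we assume it for $\mathcal F_a$.

($\Rightarrow$) Let $p$ witness $I\in\mathcal F_{a-1}$. It also witnesses compatibility. Let $q^0,q^1\in W_a^I$ extend $p$, differing at some $v\in I$ if $b_a$ is a counting block. By (1), the sets $I^i=I\cap A(q^i)$ have the required properties.

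($\Leftarrow$) There is a good $p\in P_{a-1}$ with $I\subseteq A(p)$: start from the empty tuple and apply Lemma 9(a) one variable at a time. We show that any such $p$ lies in $W_{a-1}^I$. This also proves the final assertion.

The members of each $I^i$ are pairwise compatible at $a$, and hence at earlier stages. By induction, every good $q\in P_a$ with $I^i\subseteq A(q)$ lies in $W_a^{I^i}\subseteq W_a^I$. If $b_a$ is existential, Lemma 9(a) supplies such an extension of $p$.

Otherwise let $\sigma=(a-1,v)$. It suffices to find two distinct good extensions of $p$ in $P_\sigma$, each lying in $\bigcap_{y\in I^i}L_y^\sigma$ for some $i$. Lemma 9(a) then extends them over the remaining variable of the block, if there is one.

Suppose that, for some $i$, every $y\in I^i$ has $\exists^{\geq2}v\,L_y^\sigma\neq\emptyset$. Then Lemma 9(b) gives both extensions, since $v\in A(p)$ means $p\in\exists^{\geq2}v\,P_\sigma$.

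In the remaining case there are $y\in I^0$ and $y'\in I^1$ such that all fibres of $U=L_y^\sigma$ and of $V=L_{y'}^\sigma$ have at most one element. We claim that $U\cap V=\emptyset$. Put $Q=(\exists v\,U)\wedge(\exists v\,V)$. The set
$$\exists^{\geq2}v\,\big(Q\wedge(U\cup V)\big)$$
is soft in $Q$, and it is non-empty because $y,y'$ are separable. If $U\cap V\neq\emptyset$, then this set meets $\exists v\,(U\wedge V)$, by Lemma 8(b),(c). Over a common tuple, two intersecting singletons would have a union of size two. This proves the claim.

Apply Lemma 9(a) to $I^0$ and to $I^1$. One extension lies in $U$ and the other in $V$, so they are distinct. $\Box$

**Proposition 12.** *In Case II the problem is in NP. It is in P if CSP$(\mathcal C^c)$ is in P.*

**Proof.** By Lemma 10, the indicator vectors of $\mathcal F_a$ are closed under the Boolean majority operation. So they form the solution set of the clauses of at most two literals that they all satisfy. We compute these 2-CNF formulas for $a=n,n-1,\ldots,0$.

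Given the formula for $\mathcal F_a$ and a choice of $v$, the condition of Lemma 11 is a 2-CNF formula in the indicator variables of $I,I^0,I^1$. Thus polynomially many 2-SAT tests determine which clauses hold throughout $\mathcal F_{a-1}$. The algorithm runs in polynomial time once we know that $R\neq\emptyset$ and which compatibility and separability facts hold. This proves the second claim.

For the first, guess an element of $R$ and some of these facts, together with their witnesses. Run the algorithm with all other facts treated as false. The condition of Lemma 11 is monotone in the facts and in $\mathcal F_a$, and each true family is defined by a 2-CNF formula. By induction, each computed family is therefore contained in the true one. The two coincide when all true facts are guessed. $\Box$

**Proof of Theorem 1.** Pass to a $k$-core by Lemma 3. Part 1 is Proposition 5. In part 2, hardness follows from that proposition or directly from the NP-complete CSP, and membership in NP follows from Propositions 6 and 12. In part 3, CSP$(\mathcal C^c)$ is in P by [4,15], and Propositions 7 and 12 apply. $\Box$

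## 4 All counting quantifiers: proof of Theorem 2

By Lemma 3(a), we may use all constants of $\mathcal B$.

**Proposition 13.** *Let $k\geq2$. If some $\mathrm{Or}(U,Q)$ is $\mathbb N$-pp$_k$ definable in $\mathcal B^c$, then $\mathbb N$-CSP$_k(\mathcal B)$ is Pspace-complete.*

**Proof.** We reduce from quantified 3-SAT. Represent a variable $v$ by a block $(x_v,x_{\neg v})$ restricted to $Q^2\setminus(Q\setminus U)^2$. This relation is obtained from $\mathrm{Or}(U,Q)$ by identifying two variables. Represent clauses by $\mathrm{Or}(U,Q)$. Use the threshold $|U|^2+1$ for an existential variable, and $|Q|^2-|Q\setminus U|^2$ for a universal one.

Inductively, each translated subformula depends only on which of its free variables lie in $U$, and it is monotone in this information. So if any allowed pair satisfies it, all $|U|^2$ pairs in $U^2$ do. The first threshold therefore asks for at least one of the two Boolean values of $v$, and the second asks for both. $\Box$

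### 4.1 Edge operations

For $d\geq2$, a *$d$-edge operation* is a $(d+1)$-ary operation $e$ satisfying
$$e(y,y,x,\ldots,x)=e(y,x,y,x,\ldots,x)=x,$$
and $e(x,\ldots,x,y,x,\ldots,x)=x$ whenever $y$ is in position four or later. Mal'tsev and near-unanimity operations give rise to edge operations.

We use the following facts from [2,9]. The operation $e$ determines a set of *minority pairs* in $B^2$. A *representation* of an $e$-invariant relation $W$ is a subset of $W$ with two properties.

- It has the same projections as $W$ onto all sets of fewer than $d$ coordinates.
- For each coordinate $i$ and minority pair $(a,b)$, it contains two tuples that agree before $i$ and take the values $a,b$ at $i$, provided that $W$ does.

A representation generates $W$, and can be trimmed to a *compact* one, of size polynomial in the arity. Given a compact representation and an $e$-invariant constraint of bounded arity, a compact representation of their conjunction can be computed in polynomial time. Products and projections onto initial coordinates are represented by taking all pairs of tuples and by truncating tuples, respectively.

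**Proposition 14.** *Let $1\leq k<\infty$ and $X\subseteq\mathbb N$. If an edge operation preserves all $X$-pp$_k$ definable relations of $\mathcal B$, then $X$-CSP$_k(\mathcal B)$ is in P.*

**Proof.** Compute a compact representation of the quantifier-free part, and eliminate quantifiers from the inside. Given $W(p,\bar x)$, we must represent $U=\exists^{\geq j}\bar x\,W$.

For a $j$-element set $T$ of values of $\bar x$, put
$$U_T=\{p:(p,t)\in W\text{ for all }t\in T\}.$$
There are boundedly many such $T$, and $U=\bigcup_TU_T$. We obtain a representation of $U_T$ from that of $W^j$ by imposing equalities and constants and then projecting. These constraints are invariant because $e$ is idempotent.

The representations of the $U_T$ together witness all small projections of $U$. For each coordinate $i$, minority pair $(a,b)$ and sets $T,T'$, constrain $U_T\times U_{T'}$ so that its two tuples agree before $i$ and take the values $a,b$ at $i$. If the result is non-empty, keep one such pair of tuples.

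The relation $U$ is invariant by assumption, so all these tuples together form a representation of it. Trimming after each step keeps the whole computation polynomial. $\Box$

An operation is *expanding* if it maps every product of $j$-element sets onto at least $j$ elements, for all $j$. An expanding polymorphism preserves every relation definable at width one. Thus Proposition 14 extends the majority theorem of [11] to all expanding edge polymorphisms.

### 4.2 Uniform templates

**Lemma 15.** *The following are equivalent.*

(a) *The automorphism condition of Theorem 2 holds.*

(b) *For every conjunction of atoms with constants and every variable $x$, the number $N(a)$ of solutions with $x=a$ takes at most one non-zero value.*

(c) *In every relation $P(p,x)$ that is primitive positive definable with constants, all non-empty fibres have the same size.*

**Proof.** For $a\neq b$, expand $\mathcal B^3$ by constants for its diagonal elements and by one further constant, interpreted as $(a,a,b)$ or as $(a,b,b)$. By Lovász's theorem [10], the two expansions are isomorphic exactly when every finite structure has equally many homomorphisms to both.

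If a structure interprets two constants by the same element, both numbers are zero. Every other structure describes a conjunction of atoms with a distinguished variable, and the numbers are $N(a)^2N(b)$ and $N(a)N(b)^2$. So (a) and (b) are equivalent.

Under (c), a non-zero $N(a)$ is a product of fibre sizes of successive projections, and these do not depend on $a$. This gives (b).

Assume (b). For a set $V$ of variables, let $N_V(p)$ count the solutions extending the assignment $p$ to $V$. We show that $N_V$ is constant on its support, by induction on $|V|$ and for all conjunctions at once. The case $V=\emptyset$ is trivial.

Let $V=V'\cup\{x\}$, and fix $p$ in the support of $N_{V'}$. By (b), applied after substituting $p$, the function $N_V(p,\cdot)$ takes a single non-zero value $m(p)$, say at $f(p)$ points. By induction, $f(p)m(p)$ is constant. Now apply the induction hypothesis to two copies of the conjunction that share only the variables in $V$. It shows that $f(p)m(p)^2$ is constant. Hence $m$ and $f$ are both constant. This completes the induction, and the constancy of $f$ is (c). $\Box$

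**Proof of Theorem 2.** *Part 1.* Let $\mathbf A$ be the algebra of idempotent operations preserving all relations definable with constants. If it has an edge operation, apply Proposition 14.

Otherwise we use the theorem that a finite idempotent algebra without an edge term has a *cube term blocker* [2,13]. That is, there are sets $\emptyset\neq U\subsetneq Q$ such that $Q^n\setminus(Q\setminus U)^n$ is invariant for every $n$. In particular, $\mathrm{Or}(U,Q)$ is invariant.

List its $r$ tuples as the rows of a matrix. The three columns are distinct, non-constant elements of $B^r$. Take one variable for each element of $B^r$, replacing each $(c,\ldots,c)$ by the constant $c$. Since there are only finitely many $r$-ary operations, a finite conjunction of definable relations says that an assignment is an operation of $\mathbf A$. Its projection onto the three columns defines $\mathrm{Or}(U,Q)$. Proposition 13 now applies.

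*Part 2.* Suppose that Lemma 15(c) fails for $P(p,x)$, and let $m$ be the second largest of the non-zero fibre sizes. Put $Q=\exists^{\geq m}x\,P$ and $U=\exists^{\geq m+1}x\,P$. The disjunction of three copies of $(U,Q)$ is defined by
$$\bigwedge_{i=1}^3Q(p_i)\ \wedge\ \exists^{\geq m^3+1}(x_1,x_2,x_3)\ \bigwedge_{i=1}^3P(p_i,x_i).$$
Take the shortest initial segment of coordinates on which the projections of $U$ and $Q$ differ, and a tuple in the difference. In each copy, project onto this segment and substitute all but the last entry of that tuple. This defines $\mathrm{Or}(U',Q')$ for sets $\emptyset\neq U'\subsetneq Q'\subseteq B$, and Proposition 13 applies.

Suppose instead that (c) holds. Fibre sizes multiply, so (c) also holds when $x$ is a tuple. Consider a primitive positive definable $P(p,\bar x)$ with intersecting fibres $P_\alpha$ and $P_\beta$. Applying (c) to $P(p,\bar x)\wedge P(\beta,\bar x)$ gives $P_\beta\subseteq P_\alpha$.

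Use this for the relation consisting of all
$$\big((f(a,b,b))_{a\neq b},\ (f(a,a,b))_{a\neq b}\big),$$
where $f$ ranges over the ternary idempotent polymorphisms of $\mathcal B$. It is definable by the construction in part 1. With $\alpha=(a)_{a\neq b}$ and $\beta=(b)_{a\neq b}$, the three projections supply $(\alpha,\alpha)$, $(\beta,\alpha)$ and $(\beta,\beta)$. So $(\alpha,\beta)$ also belongs to the relation. This gives a Mal'tsev polymorphism, and hence CSP$(\mathcal B^c)$ is in P [5].

Given an input, reject if its quantifier-free part has no solution. Otherwise, for each block, every extendable assignment to the earlier blocks has the same number $d$ of extendable values for that block. We compute $d$ along one solution, by multiplying the numbers of possible values of successive variables. By descending induction on the blocks, the sentence is true exactly when each threshold is at most the corresponding $d$. $\Box$

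## 5 Examples and other thresholds

**Widths two and three differ.** Boolean relations definable in 2-CNF are closed under counting pairs. Indeed, once the other variables are fixed, too small a count is caused either by contradictory restrictions on one counted variable, or by at most one restriction on each. Either cause is forbidden by a clause of at most two literals. So $(\{0,1\};\leq)$ and $(\{0,1\};\neg x\vee\neg y)$ are tractable at width two, with all thresholds, by Proposition 14.

For $k\geq3$, the first template has a Pspace-complete $\{1,2\}$-CSP$_k$, because $\exists^{\geq2}x\,(x\leq p)$ and $\exists^{\geq2}x\,(p\leq x)$ make both singletons soft in $\{0,1\}$. For the second template the problem is NP-complete: $\{0\}$ is soft in $\{0,1\}$, while all definable relations are downward closed.

**The set of thresholds matters.** Let $k\geq2$, and let $\mathcal B[t]$ arise from $\mathcal B$ by replacing each element by $t$ twins. In $\mathcal B[t]$, a satisfiable block of two or more variables has at least $t^2$ satisfying values.

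It follows that $\{1,3\}$-CSP$_k(\mathcal B[2])$ is equivalent to the width-one problem $\{1,2\}$-CSP$(\mathcal B)$. Similarly, if $|B|=3$, then $\{1,7\}$-CSP$_k(\mathcal B[3])$ is equivalent to QCSP$(\mathcal B)$, which can be co-NP-complete [17]. So the trichotomy fails for $X=\{1,7\}$ unless NP = co-NP.

## 6 Conclusion

Both basic counting problems admit a complete classification over finite templates once pairs of variables may be counted. Pairs are used to define disjunctions of two soft conditions. Whether a disjunction of three can also be defined then decides which algorithm applies.

At width one, even the first of these disjunctions may be unavailable. We close with two questions.

**Question 1.** Is $\{1,2\}$-CSP$_1(\mathcal B)$ in NP or Pspace-complete for every finite $\mathcal B$? With [14], a positive answer would give a trichotomy for undirected graphs.

**Question 2.** The criterion in part 2 of Theorem 2 is decidable. Are the criteria of Theorem 1, and of Theorem 2 for $k=2$, decidable too?
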